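\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,esint}
\usepackage[top=2.2cm,bottom=2.2cm,left=2cm,right=2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\ve}{\varepsilon}
\newcommand{\Real}{\mathbb R}
\newcommand{\bbE}{\mathbb E}\newcommand{\bbV}{\mathbb V}
\newcommand{\bbA}{\mathbb A}\newcommand{\bbT}{\mathbb T}
\newcommand{\bu}{{\bf u}}\newcommand{\bv}{{\bf v}}\newcommand{\bw}{{\bf w}}
\newcommand{\bc}{{\bf c}}\newcommand{\be}{{\bf e}}\newcommand{\bh}{{\bf h}}
\newcommand{\bb}{{\bf b}}
\newcommand{\bnu}{\boldsymbol\nu}\newcommand{\bpsi}{\boldsymbol\psi}
\newcommand{\cF}{\mathcal F}\newcommand{\cG}{\mathcal G}\newcommand{\cK}{\mathcal K}
\newcommand{\cW}{\mathcal W}\newcommand{\cZ}{\mathcal Z}\newcommand{\cD}{\mathcal D}
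\newcommand{\cX}{\mathcal X}\newcommand{\cY}{\mathcal Y}\newcommand{\cN}{\mathcal N}
\newcommand{\OM}{{\Omega_M^\ve}}
\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dv}{div}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sym}{sym}

\title[Optimal error estimates for a viscoelastic cell wall model]
{Optimal error estimates for the homogenization of a viscoelastic model for plant cell wall biomechanics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a model of Ptashnyk and Seguin, a plant cell wall consists of elastic microfibrils, arranged with period $\ve$, and a Kelvin--Voigt matrix. The mechanics is coupled in both directions to reaction-diffusion and ordinary differential equations. The solutions are known to converge to those of a macroscopic system with memory. We prove that the displacement and all densities converge in $L^2$, uniformly in time, at the rate $\ve$, and that their gradients converge, up to correctors, at the rate $\ve^{1/2}$. Both exponents are optimal. Regularity is assumed only of the data, and no logarithm is lost at the edges of the domain. For rough data the convergence is still strong, but it can be arbitrarily slow. We also remove the upper bound on the rate of cross-link formation that was previously required.
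\end{abstract}

{\small {\it AMS subject classifications:} 35B27, 35Q92, 35K57, 74Q10, 74D05

{\it Key words:} Homogenization; convergence rates; correctors; viscoelasticity; plant modelling.}

\section*{Introduction}

A plant cell wall carries the turgor pressure and must nevertheless yield when the cell expands. Much of its stiffness comes from cellulose microfibrils, and the polysaccharide matrix around them is viscoelastic. The moduli of the matrix depend on calcium-pectin cross-links. Stress, in turn, breaks these links and opens calcium channels. Since the wall is far thicker than a microfibril, computations rely on a homogenized model, and one would like to know the error that this introduces.

Ptashnyk and Seguin described these interactions by a microscopic model, first with an elastic matrix \cite{PS0} and then with a Kelvin--Voigt matrix \cite{PS}. In the second model, four reaction-diffusion equations and an ordinary differential equation are coupled to a quasistatic momentum balance whose viscosity vanishes on the microfibrils. The main theorem of \cite{PS} states that the solutions converge to a solution of a macroscopic system with memory as the period $\ve$ tends to zero. Its proof uses compactness and an auxiliary problem with inertia, and gives no rate. It assumes that the rate of cross-link formation is bounded from above.

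Our main result is a quantitative form of this theorem. The error is $O(\ve)$ in $L^2$ and $O(\ve^{1/2})$ in the energy norm, and neither exponent can be improved. No regularity of the macroscopic solution is assumed. Some regularity of the data is needed, because under the hypotheses of \cite{PS} the convergence can be arbitrarily slow. For rough data we prove well-posedness and strong convergence with correctors. Here we need neither the bound on cross-link formation, nor differentiability of the loads in time, nor differentiability of the initial cross-link density. As in \cite{PS}, the chemistry depends on the stress through its average over balls of a fixed radius $\delta$. For the rates we take these balls periodically along the microfibrils, in agreement with the boundary conditions. We do not study the limit $\delta\to0$.

There are three difficulties. The first is the degenerate viscosity. We restrict the momentum balance to displacements that are in equilibrium inside the microfibrils, where it becomes an ordinary differential equation with bounded operators. The second is that the domain has edges, near which the macroscopic stress need not belong to $H^1$. We work instead in a critical weighted space. The third is the two-way coupling, through which an energy argument would pass the boundary layer error $\ve^{1/2}$ on to all unknowns. We introduce a weak norm in which the boundary layer has size $\ve$ and in which the microscopic solution operators are uniformly bounded.

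Memory effects in the homogenization of Kelvin--Voigt materials are classical, see \cite{SP,FS}. The closest error estimate that we know of is due to Abdessamad, Kostin, Panasenko and Smyshlyaev \cite{AKPS}. In their model the time-dependent coefficients come from a thermo-chemical problem that is solved beforehand. Ptashnyk \cite{Pt} recently derived macroscopic equations for a two-way coupled elastic model with a non-periodic microstructure, using strong locally periodic two-scale convergence. For linear elliptic problems, the rate $\ve$ in smooth domains is obtained by duality in \cite{Griso,Su,SZ}, and estimates with a logarithmic loss in Lipschitz domains are proved in \cite{KLS}. We use this duality idea, as well as Steklov smoothing \cite{ZP}, flux correctors \cite{JKO}, and the passage from two-parameter resolvent estimates to parabolic ones \cite{MS}. The regularity at the edges is deduced from a theorem of Geng, Shen and Song \cite{GSS}. Lemma~\ref{rellich} is a large-scale Rellich estimate in the sense of \cite{Shen,Shen2}. Its proof combines translation by a period, used by Dahlberg and by Kenig and Shen \cite{KS}, with the energy comparison of Savar\'e \cite{Sa}.

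Section~\ref{model} recalls the model and Section~\ref{results} states the results. Well-posedness is proved in Section~\ref{existence}. Section~\ref{linear} treats the linear problems from which the system is built. We prove convergence in Section~\ref{derivation}, the error estimates in Section~\ref{rates}, and their optimality in Section~\ref{optimal}.

\section{Microscopic model for a viscoelastic plant cell wall}\label{model}

We recall the model of \cite{PS} in condensed notation. The wall occupies $\Omega=(0,a_1)\times(0,a_2)\times\bbT$, where $\bbT=\Real/a_3\mathbb Z$ encodes the periodicity in $x_3$. We write $\hat x=(x_1,x_2)$. The boundary $\Gamma=\partial\Omega$ has four faces and four edges. A function belongs to $H^s(\Gamma)$ if it is in $H^s$ on each face; no compatibility is required at the edges.

Let $Y=(0,1)^2$, and let $Y_F$ be a Lipschitz domain such that $\overline{Y_F}\subset Y$ and $Y_M=Y\setminus\overline{Y_F}$ is connected. Let $\chi$ be the periodic indicator function of $Y_M$, and let $\theta=|Y_M|$. Each column $\ve(Y+j)\times\bbT$, $j\in\mathbb Z^2$, that lies in $\Omega$ contains the microfibril $\ve(\overline{Y_F}+j)\times\bbT$. The rest of $\Omega$ is the matrix $\OM$, with indicator function $\chi^\ve$. Thus $\chi^\ve(x)=\chi(\hat x/\ve)$ at distance at least $\ve$ from $\Gamma$. Put
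\[
\bbE^\ve(\xi)=\chi^\ve\bbE_M(\xi)+(1-\chi^\ve)\bbE_F,\qquad \bbV^\ve(\xi)=\chi^\ve\bbV_M(\xi),
\]
and define $\bbE(\xi)$ and $\bbV(\xi)$ on $Y$ in the same way with $\chi$.

Write $\be(\bu)=\sym\nabla\bu$. The displacement satisfies
\begin{equation}\label{mech}
\begin{aligned}
\dv\big(\bbE^\ve(b^\ve)\be(\bu^\ve)+\bbV^\ve(b^\ve)\partial_t\be(\bu^\ve)\big)&=0&&\text{in }(0,T)\times\Omega,\\
\big(\bbE^\ve(b^\ve)\be(\bu^\ve)+\bbV^\ve(b^\ve)\partial_t\be(\bu^\ve)\big)\bnu&=\bh&&\text{on }(0,T)\times\Gamma,\\
\be(\bu^\ve(0))&=\be(\bu_0)&&\text{in }\OM,
\end{aligned}
\end{equation}
where $\bh$ comprises the turgor pressure and the external traction. The vector $\bc^\ve=(c^\ve_1,\dots,c^\ve_4)$ collects the densities of esterified pectin, the enzyme PME, de-esterified pectin and calcium. Together with the cross-link density $b^\ve$ it satisfies
\begin{equation}\label{chem}
\begin{aligned}
&\partial_tc_i^\ve=\dv(D_i\nabla c_i^\ve)+f_i(\bc^\ve,b^\ve,N^\ve),\qquad
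\partial_tb^\ve=R(\bc^\ve,b^\ve,N^\ve)&&\text{in }(0,T)\times\OM,\\
&D_i\nabla c^\ve_i\cdot\bnu=g_i(\bc^\ve,N^\ve)&&\text{on }(0,T)\times\Gamma,
\end{aligned}
\end{equation}
with no flux into the microfibrils and with initial values $\bc_0$, $b_0$. The functions $g_i$ may differ from face to face. The stress enters through
\begin{equation}\label{defN}
N^\ve=\cN_\delta\big(\bbE^\ve(b^\ve)\be(\bu^\ve)\big),\qquad
\cN_\delta(S)(x)=\Big(\fint_{B_\delta(x)\cap\Omega}\tr S\,d\tilde x\Big)^+,
\end{equation}
with $\delta>0$ fixed. In this average $\Omega$ and $S$ are continued periodically in $x_3$. Read literally, the formula in \cite{PS} cuts the ball at $x_3=0$ and $x_3=a_3$, which can create a jump across the periodic boundary. Theorems~\ref{th_exist} and~\ref{th_conv} hold for both readings, with the same proofs. Theorem~\ref{th_rate} is proved for the periodic one.

We write $\|\cdot\|_A$ and $\la\cdot,\cdot\ra_A$ for the norm and the bilinear pairing in $L^2(A)$, and omit $A$ if it is $\Omega$ or $\Omega\times Y$. We put $A_T=(0,T)\times A$, $\la G\ra=\int_YG\,dy$ and $\nabla_y=(\partial_{y_1},\partial_{y_2},0)$. The space
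\[
\cW=\Big\{\bv\in H^1(\Omega)^3:\ \int_\Omega\bv\,dx=0,\ \int_\Omega(\partial_2v_1-\partial_1v_2)\,dx=0\Big\}
\]
satisfies Korn's inequality $\|\bv\|_{H^1}\le C\|\be(\bv)\|$, see \cite{OSY}. Throughout, $\ve$ is small and constants are independent of $\ve$.

\begin{assumption}\label{A1}
\begin{itemize}
\item[1.] The matrices $D_i$ are constant, symmetric and positive definite.
\item[2.] The functions $f_i$, $g_i$, $R$ are Lipschitz on bounded sets of non-negative arguments. We have $f_i,g_i\ge0$ if $c_i=0$, and $R\ge0$ if $b=0$. For some non-decreasing $\gamma\geq 0$,
\begin{gather*}
f_1,g_1\le\gamma(N)(1+c_1),\qquad f_2,g_2\le\gamma(N+c_1)(1+c_2),\\
f_3,g_3,f_4,g_4,R\le\gamma(N+c_1+c_2)(1+c_3+c_4+b).
\end{gather*}
\item[3.] The tensors $\bbE_M,\bbV_M\in C^1([0,\infty))$ and $\bbE_F$ have the major and minor symmetries. The tensors $\bbE_F$ and $\bbV_M(\xi)$ are positive definite on symmetric matrices, uniformly in $\xi$.
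\item[4.] Either $\bbE_M$ is bounded or $R$ is bounded from above.
\item[5.] The data $\bc_0,b_0\in L^\infty(\Omega)$ are non-negative and $\bu_0\in\cW$. The load $\bh\in L^2(\Gamma_T)^3$ has, for a.e.\ $t$, zero resultant and zero moment about the $x_3$-axis.
\end{itemize}
\end{assumption}

For the error estimates we add the following.

\begin{assumption}\label{A2}
The boundary of $Y_F$ is of class $C^2$, $\bu_0\in H^2(\Omega)^3$, $\bc_0\in H^1(\Omega)^4$, $b_0\in W^{1,q}(\Omega)$ for some $q\in(3,6]$, and $\bh\in L^2(0,T;H^{1/2}(\Gamma))^3$.
\end{assumption}

\noindent{\bf Remark.} The hypotheses of \cite{PS} imply items 1--4 of Assumption~\ref{A1}. They include \emph{both} bounds in item 4, as well as $b_0\in H^1(\Omega)$ and $\partial_t\bh\in L^2(\Gamma_T)^3$. The balance of the load is not listed there, but it is necessary for \eqref{mech} to be solvable. We prescribe the initial strain only in the matrix, because the equation then determines the strain in the microfibrils. If $\bu_0$ is in equilibrium in the microfibrils, this is the condition $\bu^\ve(0)=\bu_0$ of \cite{PS}. Otherwise that condition cannot be met.

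\begin{definition}
A weak solution of \eqref{mech}--\eqref{defN} consists of $\bu^\ve\in L^2(0,T;\cW)$, with $\be(\bu^\ve)\in H^1(0,T;L^2(\OM))$, and bounded non-negative functions $b^\ve\in H^1(0,T;L^2(\OM))$ and $c_i^\ve\in L^2(0,T;H^1(\OM))\cap H^1(0,T;H^1(\OM)')$. They attain the initial values, the equation for $b^\ve$ holds a.e., and the other equations hold in variational form with test functions in $\cW$ and $H^1(\OM)$.
\end{definition}

\section{Main results}\label{results}

\begin{theorem}\label{th_exist}
Under Assumption~\ref{A1}, problem \eqref{mech}--\eqref{defN} has a unique weak solution, and
\[
\|\bu^\ve\|_{H^1(0,T;\cW)}+\|\bc^\ve\|_{L^\infty}+\|\nabla\bc^\ve\|_{(\OM)_T}+\|b^\ve\|_{L^\infty}+\|\partial_tb^\ve\|_{L^\infty}\le C .
\]
\end{theorem}

To state the macroscopic problem, let
\[
\cK=\{\varphi\in H^1_{\rm per}(Y)^3/\Real^3:\ \dv_y(\bbE_F\nabla_y\varphi)=0\text{ in }Y_F\},\qquad
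\cG=\nabla\cW+\nabla_yL^2(\Omega;\cK).
\]
The mechanical unknown is $U=\nabla\bu+\nabla_y\bu_1\in H^1(0,T;\cG)$. It satisfies
\begin{equation}\label{macro_mech}
\la\bbE(b)U+\bbV(b)\partial_tU,\nabla\bpsi+\nabla_y\bpsi_1\ra=\la\bh,\bpsi\ra_\Gamma,\qquad U(0)=\nabla\bu_0,
\end{equation}
for all $\bpsi\in\cW$ and $\bpsi_1\in L^2(\Omega;H^1_{\rm per}(Y))^3$. For $\xi\in\Real^3$ let $M_i(y)\xi=\xi+\nabla_y(\omega_i\cdot\xi)$, where $\omega_i\in H^1_{\rm per}(Y)^3$ is chosen so that $\dv_y(\chi D_iM_i\xi)=0$. Put $\cD_i=\theta^{-1}\la\chi D_iM_i\ra$. The densities satisfy
\begin{equation}\label{macro_chem}
\begin{aligned}
&\partial_tc_i=\dv(\cD_i\nabla c_i)+f_i(\bc,b,N),\qquad\partial_tb=R(\bc,b,N)&&\text{in }\Omega_T,\\
&\theta\cD_i\nabla c_i\cdot\bnu=g_i(\bc,N)&&\text{on }\Gamma_T,
\end{aligned}
\end{equation}
with initial values $\bc_0,b_0$ and with $N=\cN_\delta(\la\bbE(b)U\ra)$.

This is the macroscopic model of \cite{PS}. Indeed, for fixed $x$ the cell problems of that paper define linear maps $\mathsf W(t)$, $\mathsf X(t)$, $\mathsf Z(t,s)$ from symmetric matrices to $\nabla_y\cK$. They are determined by $\mathsf W(0)=0$, $\mathsf Z(s,s)=\mathsf X(s)-\mathsf W(s)$ and the requirement that
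\[
\bbE(b)(I+\mathsf W)+\bbV(b)\partial_t\mathsf W,\qquad \bbV(b)(I+\mathsf X),\qquad\bbE(b)\mathsf Z+\bbV(b)\partial_t\mathsf Z
\]
be divergence free in $y$. The means of these three fields are $\bbE_{\rm hom}$, $\bbV_{\rm hom}$ and $\mathbb K(t-s,s)$. Substitution shows that $\nabla_y\bu_1=\mathsf W\be(\bu)+\int_0^t\mathsf Z(t,s)\partial_s\be(\bu)\,ds$. Hence the mean stress in \eqref{macro_mech} is
\[
\bbE_{\rm hom}\be(\bu)+\bbV_{\rm hom}\partial_t\be(\bu)+\int_0^t\mathbb K(t-s,s)\partial_s\be(\bu)\,ds .
\]

We compare two-scale fields with microscopic ones by means of the Steklov average
\[
(\cF G)(x)=\int_{\square}G(x+\ve x',\hat x/\ve)\,dx',\qquad\square=(-\tfrac12,\tfrac12)^3,
\]
where $G$ is continued across $\Gamma$ by even reflection in $x$. The errors are
\begin{align*}
\mathfrak e_0(\ve)&=\|\bu^\ve-\bu\|_{H^1(0,T;L^2(\Omega))}+\sup_{t\le T}\big(\|\bc^\ve-\bc\|_\OM+\|b^\ve-b\|_\OM+\|N^\ve-N\|\big),\\
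\mathfrak e_1(\ve)&=\|\nabla\bu^\ve-\cF U\|_{H^1(0,T;L^2(\Omega))}+\sum_i\|\nabla c_i^\ve-\cF(M_i\nabla c_i)\|_{(\OM)_T}.
\end{align*}

\begin{theorem}\label{th_conv}
Under Assumption~\ref{A1}, problem \eqref{macro_mech}--\eqref{macro_chem} has a unique weak solution with bounded non-negative densities, and $\mathfrak e_0(\ve)+\mathfrak e_1(\ve)\to0$ as $\ve\to0$.
\end{theorem}

The next theorem is the main result.

\begin{theorem}\label{th_rate}
Under Assumptions~\ref{A1} and~\ref{A2},
\[
\mathfrak e_0(\ve)\le C\ve\qquad\text{and}\qquad\mathfrak e_1(\ve)\le C\ve^{1/2}.
\]
\end{theorem}

\begin{theorem}\label{th_opt}
\begin{itemize}
\item[(i)] There are data satisfying Assumptions~\ref{A1} and~\ref{A2}, and $c>0$, such that $\mathfrak e_0(\ve)\ge c\ve$ and $\mathfrak e_1(\ve)\ge c\ve^{1/2}$ for all small $\ve$.
\item[(ii)] For every positive function $\varpi(\ve)\to0$ there are data satisfying Assumption~\ref{A1} and the hypotheses of \cite{PS} such that $\limsup_{\ve\to0}\|\bu^\ve-\bu\|_{\Omega_T}/\varpi(\ve)=\infty$.
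\item[(iii)] If item 4 is deleted from Assumption~\ref{A1}, a weak solution on $(0,T)$ need not exist.
\end{itemize}
\end{theorem}

\section{Well-posedness and a priori estimates: Proof of Theorem~\ref{th_exist}}\label{existence}

We begin with the classical extension lemma, see \cite{OSY}, in the form needed for cylindrical holes.

\begin{lemma}\label{extension}
For $r=1,2$ there is a linear extension from $W^{1,r}(\OM)$ to $W^{1,r}(\Omega)$ which, in each column, increases the $L^r$-norm of the function and that of its gradient by at most a factor $C$. Vector fields in $H^1(\OM)^3$ have an extension with the same property for the $L^2$-norm of the strain.
\end{lemma}

\begin{proof}
Rescale a column by $1/\ve$. Cover its axis by intervals $I_j$ of length $3$ whose consecutive midpoints are at a distance between $1$ and $2$. Let $\zeta_j$ be a subordinate partition of unity with bounded derivatives. Extend $v$ by $\sum_j\zeta_j(r_j+P(v-r_j))$, where $P$ is Stein's extension operator for $Y_M\times I_j$, and $r_j$ is the projection of $v|_{Y_M\times I_j}$ onto the constants, respectively the rigid motions. The inequalities of Poincar\'e and Korn bound $v-r_j$ and $r_j-r_{j+1}$, which gives the assertion.
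\end{proof}

Scalar functions in $H^1(\OM)$ are identified with their extensions. In particular, the Sobolev inequalities and the trace inequalities on $\Gamma$ hold uniformly in $\ve$.

Let $\cZ^\ve\subset\nabla\cW$ be the space of gradients of $H^1$ vector fields that vanish in $\OM$, and let
\[
\cG^\ve=\{\Psi\in\nabla\cW:\ \la\bbE_F\Psi,Z\ra=0\text{ for all }Z\in\cZ^\ve\}.
\]
Then
\begin{equation}\label{coercive}
\|\Psi\|\le C\|\sym\Psi\|_\OM\quad\text{on }\cG^\ve,\qquad\quad\|\Psi\|\le C\|\sym\Psi\|_{\Omega\times Y_M}\quad\text{on }\cG .
\end{equation}
Indeed, if $\nabla\bv\in\cG^\ve$, then $\bv$ minimises the elastic energy of the microfibrils among all extensions of $\bv|_\OM$. So the first inequality follows from Lemma~\ref{extension} and Korn's inequality. The second follows from
\[
|\Xi|+\|\nabla_y\varphi\|_Y\le C\|\Xi+\sym\nabla_y\varphi\|_{Y_M}\qquad\text{for symmetric $\Xi$ and }\varphi\in\cK .
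\]
This is a consequence of Korn's inequality in $Y_M$, the same minimality and compactness: if the right-hand side vanishes, then $\varphi$ is affine in $Y_M$ and periodic, so it is constant and $\Xi=0$.

For a matrix field $F\in L^2(\Omega)$ and a bounded function $b\ge0$, define $Q^\ve F\in\cZ^\ve$ and $T^\ve_bF\in\cG^\ve$ by
\[
\bbE_FQ^\ve F-F\perp\cZ^\ve,\qquad\bbV^\ve(b)T^\ve_bF-F\perp\cG^\ve .
\]
The map $P^\ve=I-Q^\ve\bbE_F$ projects $\nabla\cW$ onto $\cG^\ve$ and changes nothing in $\OM$. Define $Q$ and $T_b$ on $L^2(\Omega\times Y)$ in the same way, using $\cZ=\nabla_yL^2(\Omega;H^1_0(Y_F)^3)$, $\cG$ and $\bbV(b)$. The operators $Q^\ve,T^\ve_b,Q,T_b$ are self-adjoint. By Korn's inequality and \eqref{coercive}, their norms are bounded independently of $\ve$ \emph{and of $b$}.

\begin{lemma}\label{ode}
Let $\bbE_M$ be bounded and let $b\ge0$ be bounded and measurable. Problem \eqref{mech} with coefficient $b$ is equivalent to the following equation for $U^\ve=\nabla\bu^\ve$:
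\begin{equation}\label{ODE}
\partial_tU^\ve=T^\ve_b\big(\Sigma-\bbE^\ve(b)U^\ve\big),\qquad U^\ve(0)=P^\ve\nabla\bu_0 .
\end{equation}
Here $\Sigma(t)$ is the gradient field with $\la\Sigma,\nabla\bpsi\ra=\la\bh,\bpsi\ra_\Gamma$ for all $\bpsi\in H^1(\Omega)^3$. There is a unique solution, and it is bounded in $H^1(0,T;L^2(\Omega))$ independently of $\ve$ and $b$. If $\tilde U^\ve$ corresponds to $\tilde b$, then $W=U^\ve-\tilde U^\ve$ satisfies $W(0)=0$ and
\begin{equation}\label{diff}
\partial_tW=-T^\ve_b\big(\bbE^\ve(b)W+\Theta\tilde U^\ve\big)=-T^\ve_{\tilde b}\big(\bbE^\ve(\tilde b)W+\Theta U^\ve\big),
\end{equation}
where $\Theta=\bbE^\ve(b)-\bbE^\ve(\tilde b)+(\bbV^\ve(b)-\bbV^\ve(\tilde b))\partial_t$. The same holds for \eqref{macro_mech}, with the superscript $\ve$ omitted and $U(0)=\nabla\bu_0$.
\end{lemma}

\begin{proof}
We have $\nabla\cW=\cG^\ve\oplus\cZ^\ve$ and $\Sigma\perp\cZ^\ve$. Testing \eqref{mech} with $\cZ^\ve$ says that $U^\ve(t)\in\cG^\ve$. By \eqref{coercive}, $U^\ve$ then belongs to $H^1(0,T;\cG^\ve)$ and has the stated initial value. Testing with $\cG^\ve$ gives \eqref{ODE}. This is a linear equation with uniformly bounded, strongly measurable operators, so Picard iteration and Gronwall's inequality apply. Subtracting the two variational equations gives \eqref{diff}. The two-scale case is identical.
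\end{proof}

We shall use the linear problem
\begin{equation}\label{lin_micro}
\partial_tv^\ve=\dv(D\nabla v^\ve)+f\ \text{ in }(\OM)_T,\qquad D\nabla v^\ve\cdot\bnu=g\ \text{ on }\Gamma_T,\qquad v^\ve(0)=v_0,
\end{equation}
with no flux into the microfibrils, and its macroscopic counterpart
\begin{equation}\label{lin_macro}
\partial_tv=\dv(\cD\nabla v)+f\ \text{ in }\Omega_T,\qquad\theta\cD\nabla v\cdot\bnu=g\ \text{ on }\Gamma_T,\qquad v(0)=v_0 .
\end{equation}
Here $(D,\cD,M)$ is one of the triples $(D_i,\cD_i,M_i)$. Let $|f|_\lambda$ be the essential supremum of $e^{-\lambda t}|f|$.

\begin{lemma}\label{sup}
For $\lambda\ge1$ we have $|(v^\ve)^+|_\lambda\le\|v_0\|_{L^\infty}+C\lambda^{-1/4}(|f^+|_\lambda+|g^+|_\lambda)$, and likewise for $v$.
\end{lemma}

\begin{proof}
Let $p\ge0$ solve $\lambda p-\dv(D\nabla p)=1$ in $\OM$, with flux $1$ on $\Gamma$ and flux $0$ on the microfibrils. Then $\|v_0\|_{L^\infty}+(|f^+|_\lambda+|g^+|_\lambda)e^{\lambda t}p$ is a supersolution of \eqref{lin_micro}. It remains to show that $p\le C\lambda^{-1/4}$, and we use Stampacchia's method.

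For $s>0$ let $p_s=(p-s)^+$ and $\alpha(s)=|\{p>s\}|$. Testing with $p_s$ and using the $L^1$ trace inequality gives $\|p_s\|_{H^1}^2\le C\|p_s\|_{W^{1,1}}\le C\alpha(s)^{1/2}\|p_s\|_{H^1}$, with norms over $\OM$. Since $H^1\subset L^6$, we get $\alpha(s')\le C(s'-s)^{-6}\alpha(s)^3$ for $s'>s$. Iteration gives $p\le s+C\alpha(s)^{1/3}$. Testing with $1$ gives $\alpha(s)\le C/(\lambda s)$, and we choose $s=\lambda^{-1/4}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_exist}]
If $R$ is bounded from above, then $b^\ve\le\|b_0\|_{L^\infty}+T\sup R^+$, and $\bbE_M$ can be modified beyond this value. So we may assume, here and in Sections~\ref{linear}--\ref{rates}, that $\bbE_M$ is bounded.

Fix $K>0$ and let $\pi(s)=\min\{s^+,K\}$. Given bounded $(\bc,b)$, solve \eqref{ODE} with coefficient $\pi b$ and let $N=\cN_\delta(\bbE^\ve(\pi b)U^\ve)$. By Lemma~\ref{ode}, $0\le N\le N_*$, where $N_*$ is independent of $K$ and $\ve$. By \eqref{diff} and Gronwall's inequality, $|N-\tilde N|_\lambda\le C_K|b-\tilde b|_\lambda$, uniformly in $\lambda$. Now solve the linear equations obtained from \eqref{chem} by evaluating $f_i,g_i,R$ at $(\pi\bc,\pi b,N)$. By Lemma~\ref{sup}, this defines a map on $L^\infty$ with Lipschitz constant $C_K\lambda^{-1/4}$ in the norm $|\cdot|_\lambda$. Hence it has a unique fixed point.

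Testing with negative parts and using the sign conditions shows that the fixed point is non-negative. Lemma~\ref{sup} gives
\[
|c_1|_\lambda\le\|\bc_0\|_{L^\infty}+C\lambda^{-1/4}\gamma(N_*)(1+|c_1|_\lambda),
\]
so that $c_1$ is bounded independently of $K$ and $\ve$. The same argument then bounds $c_2$, and finally $c_3$, $c_4$ and $b$ together. For large $K$ the truncation is therefore inactive. Conversely, every weak solution is the fixed point for large $K$, which proves uniqueness. The remaining bounds follow from the equation for $b^\ve$, the energy estimate and Lemma~\ref{ode}.
\end{proof}

The same proof shows that \eqref{macro_mech}--\eqref{macro_chem} has a unique solution. It also applies to \eqref{macro_chem} alone with a prescribed bounded $N\ge0$.

\section{Two-scale approximation of the linear problems}\label{linear}

Let $d(x)$ be the distance from $x$ to $\Gamma$, and let $\rho(x)\ge d(x)$ be the distance to the edges. Put $\Lambda_h=\{x\in\Omega:d(x)<h\}$. For functions with values in a Hilbert space $B$ we define
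\[
[f]=\sup_{h>0}h^{-1/2}\|f\|_{\Lambda_h},\qquad\|f\|_{X}=\|\rho^{-1/2}f\|+\|\rho^{1/2}\nabla f\|,
\]
and write $X(B)$, or just $X$, for the space on which the second norm is finite. Hardy's inequality in polar coordinates about an edge gives
\begin{equation}\label{hardy}
\|\rho^{-1/2}f\|\le C\big(\|\rho^{1/2}\nabla f\|+\|f\|\big),
\end{equation}
so that $H^1\subset X$. The trace inequality in $W^{1,1}$ applied to $|f|^2$, and Sobolev's inequality applied to $\rho^{1/2}|f|$, give
\begin{equation}\label{embed}
[f]^2\le C\|f\|\,\|f\|_{H^1},\qquad[f]+\|\rho^{1/2}f\|_{L^6(\Omega;B)}\le C\|f\|_X .
\end{equation}
Also $\|f\|\le C[f]$, and $\|f\|_\Gamma\le[f]$ if $f$ is continuous or in $H^1$ near $\Gamma$.

Jensen's inequality, the substitution $x\mapsto x-\ve x'$ and periodicity in $y$ yield
\begin{equation}\label{fold}
\|\cF G\|_{L^r(A)}\le\|G\|_{L^r((A+\ve\square)\times Y)}\qquad\text{for }A\subset\Omega,\ 1\le r\le\infty .
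\end{equation}
Outside $\Lambda_\ve$ the values $\rho(x)$ and $\rho(x+\ve x')$ are comparable. Hence
\begin{equation}\label{fold2}
\|\cF G\|_{\Lambda_h}\le C(h+\ve)^{1/2}[G],\qquad\|\rho^{\pm1/2}\cF G\|_{\Omega\setminus\Lambda_\ve}\le C\|\rho^{\pm1/2}G\| .
\end{equation}

\begin{lemma}\label{approx}
Let $G\in L^2(\Omega\times Y)$. The following identities hold with remainders $r$ such that $\|r\|\to0$.
\begin{itemize}
\item[(a)] If $G$ is independent of $y$, then $\cF G=G+r$.
\item[(b)] If $G=\nabla_y\varphi$ with $\varphi$ periodic, then $\cF G=\nabla\varphi^\ve+r$, where $\varphi^\ve\in H^1(\Omega)$ vanishes in $\Lambda_\ve$. If $\varphi=0$ in $Y_M$, then $\varphi^\ve=0$ in $\OM$.
\item[(c)] If $\dv_yG=0$ in the periodic sense, then $\cF G=\la G\ra+J+r$ with $J\perp\nabla H^1(\Omega)$.
\item[(d)] If $\dv_yG=0$ in $Y_F$, then $Q^\ve\cF G=Q^\ve r$.
\item[(e)] If $0\le b\in L^\infty(\Omega)$ and $\bbA$ is $\bbE$ or $\bbV$, then $\bbA^\ve(b)\cF G=\cF(\bbA(b)G)+r$.
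\end{itemize}
Suppose that $G\in X(L^2(Y))$, and in {\rm(e)} that $b\in W^{1,q}(\Omega)$ with $q>3$. Then $r=r_0+r_1$, where $r_0$ vanishes outside $\Lambda_{2\ve}$, $r_1$ vanishes in $\Lambda_\ve$, and
\begin{equation}\label{rem1}
\ve^{1/2}\|r_0\|+\|\rho^{1/2}r_1\|\le C\ve\|G\|_X .
\end{equation}
If $G\in H^1(\Omega;L^2(Y))$, then in {\rm(a)--(c)} we also have
\begin{equation}\label{rem2}
\|r_0\|\le C\ve^{1/2}[G],\quad\|r_1\|\le C\ve\|\nabla_xG\|,\quad\|\varphi^\ve\|\le C\ve\|G\|,\quad[\varphi^\ve]\le C\ve[G].
\end{equation}
\end{lemma}

\begin{proof}
We first take $G\in X(L^2(Y))$. All terms supported in $\Lambda_{2\ve}$ that contain no $x$-derivative of $G$ are put into $r_0$ and bounded by \eqref{fold2}.

For (a), use $|\cF G-G|(x)\le\ve\int_0^1\int_\square|\nabla G(x+s\ve x')|\,dx'ds$ outside $\Lambda_\ve$.

For (b), normalise $\varphi$ to have mean zero over $Y_M$. Let $\eta$ be a cut-off function with $\eta=0$ in $\Lambda_\ve$, $\eta=1$ outside $\Lambda_{2\ve}$ and $|\nabla\eta|\le C/\ve$. For $\varphi^\ve=\ve\eta\cF\varphi$ we have
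\[
\nabla\varphi^\ve-\cF G=\big((\eta-1)\cF G+\ve\cF\varphi\otimes\nabla\eta\big)+\ve\eta\cF\nabla_x\varphi .
\]
The estimates follow from \eqref{fold}, \eqref{fold2} and Poincar\'e's inequality in $Y$.

For (c) we argue row by row, and by (a) we may assume that $\la G\ra=0$. The antisymmetric matrix $\kappa_{lj}=\partial_{y_l}\Delta_y^{-1}G_j-\partial_{y_j}\Delta_y^{-1}G_l$, where $\partial_{y_3}=0$, satisfies $\sum_l\partial_{y_l}\kappa_{lj}=G_j$. The field $J_j=\sum_l\partial_l(\ve\eta\cF\kappa_{lj})$ is orthogonal to gradients, and $\cF G-J$ is a remainder by (b).

For (d), consider for each row the functional $\int_{Y_F}G\cdot(\xi+\nabla_y\varphi)\,dy$ of $(\xi,\varphi)\in\Real^3\times H^1_{\rm per}(Y)$. It depends only on $\xi$ and $\varphi|_{Y_M}$. Since $Y_M$ contains strips along $\partial Y$, we have $|\xi|+\|\nabla_y\varphi\|_{Y_M}\le C\|\xi+\nabla_y\varphi\|_{Y_M}$. So the functional is bounded by $C\|G\|_Y\|\xi+\nabla_y\varphi\|_{Y_M}$. By the Riesz theorem we can redefine $G$ in $Y_M$, through a bounded linear operator on $L^2(Y)$, so that it becomes divergence free with mean zero. This does not change $Q^\ve\cF G$, and (c) applies.

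For (e), outside $\Lambda_\ve$ we have
\begin{equation}\label{comm}
|r(x)|\le C\int_\square|b(x)-b(x+\ve x')|\,|G(x+\ve x',\hat x/\ve)|\,dx'\le C\cF(o|G|)(x),
\end{equation}
where $o(x)$ is the oscillation of $b$ on $x+\ve\square$. Morrey's inequality gives $\|o\|_{L^q}\le C\ve\|\nabla b\|_{L^q}$. Now \eqref{rem1} follows from \eqref{fold2}, H\"older's inequality and \eqref{embed}.

For general $G$, parts (a)--(d) follow by mollification in $x$, which preserves the hypotheses, together with \eqref{fold} and a diagonal argument. In (e) it suffices, by density, to consider bounded $G$. Then the integral in \eqref{comm} tends to zero in $L^2$ by continuity of translations.
\end{proof}

Apply (a) to $\la G\ra$, and (b) to $\varphi=\nabla_y\Delta_y^{-1}(G-\la G\ra)$. This gives $\cF G-\la G\ra=\dv(\ve\eta\cF\varphi)+r$. By \eqref{rem1}, \eqref{hardy} and \eqref{embed},
\begin{equation}\label{weak}
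\|\cF G-\la G\ra\|_{H^1(\Omega)'}\le C\ve\|G\|_X .
\end{equation}
By density, the left-hand side tends to zero for every $G\in L^2(\Omega\times Y)$.

\begin{lemma}\label{static}
Let $G\in L^2(\Omega\times Y)$ and $0\le b\in L^\infty(\Omega)$. Each of the differences
\[
P^\ve\nabla\bu_0-\cF\nabla\bu_0,\qquad Q^\ve\cF G-\cF QG,\qquad T_b^\ve\cF G-\cF T_bG
\]
has the form $r+Q^\ve r'+T^\ve_br''$. Here $r,r',r''$ are sums of remainders from Lemma~\ref{approx}, multiplied by bounded functions. For the first difference the remainders belong to $\nabla\bu_0$. For the others they belong to linear combinations of the components of $G$, $QG$, $T_bG$ and $\bbV(b)T_bG$.
\end{lemma}

\begin{proof}
The letter $r$ denotes any such sum. The first claim follows from (a) and (d), because $\bbE_F\nabla\bu_0$ is independent of $y$.

By (b) there is $Z\in\cZ^\ve$ with $Z=\cF QG+r$. The field $G-\bbE_FQG$ is divergence free in $Y_F$. Hence (d) gives $Q^\ve\cF G=Q^\ve(\bbE_FZ+r)=Z+Q^\ve r$, which is the second claim.

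Let $\Psi=T_bG$. By (a) and (b) there is $\Psi^\ve\in\nabla\cW$ with $\Psi^\ve=\cF\Psi+r$. Since $\bbE_F\Psi$ is divergence free in $Y_F$, (d) gives $P^\ve\Psi^\ve=\Psi^\ve+Q^\ve r$. The field
\begin{equation}\label{flux}
S=G-\bbV(b)\Psi-\bbE_FQG
\end{equation}
is orthogonal to both $\cG$ and $\cZ$. Thus $\dv_yS=0$ and $\la S\ra\perp\nabla\cW$, and (c) gives $T^\ve_b\cF S=T^\ve_br$. Finally, $T^\ve_b\bbE_FZ=0$ and $T^\ve_b\bbV^\ve(b)\Psi^\ve=P^\ve\Psi^\ve$. Using (e) we conclude that
\[
T_b^\ve\cF G=T^\ve_b\big(\cF S+\bbV^\ve(b)\Psi^\ve+\bbE_FZ+r\big)=P^\ve\Psi^\ve+T^\ve_br=\cF\Psi+r+Q^\ve r+T^\ve_br.\qedhere
\]
\end{proof}

We turn to diffusion. For a constant symmetric positive definite matrix $A$ and $v\in H^1(\Omega)$,
\begin{equation}\label{H2}
\|v\|_{H^2}\le C\big(\|\dv(A\nabla v)\|+\|A\nabla v\cdot\bnu\|_{H^{1/2}(\Gamma)}+\|v\|\big).
\end{equation}
Indeed, difference quotients in $x_3$ bound $\partial_3v$ in $H^1$. After a linear change of variables, each cross-section then carries a Neumann problem for the Laplacian on a convex polygon, with source in $L^2$ and data in $H^{1/2}$ on each side. Such a problem is $H^2$-regular, see \cite[Chapter 4]{Gr}.

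Let $z\in\mathbb C$ with $|z|\ge1$ and $|\arg z|\le3\pi/4$. Put $k=|z|^{1/2}$ and
\[
\|\psi\|_k=k\|\psi\|_\OM+\|\nabla\psi\|_\OM,\qquad\mathcal B(\phi,\psi)=z\la\phi,\psi\ra_\OM+\la D\nabla\phi,\nabla\psi\ra_\OM .
\]
Then $\|\psi\|_k^2\le C|\mathcal B(\psi,\bar\psi)|$ and, by \eqref{embed}, $k^{1/2}\|\psi\|+[\psi]\le Ck^{-1/2}\|\psi\|_k$. The constants in the next two lemmas are independent of $z$ and $h$.

\begin{lemma}\label{rellich}
Suppose that $\|f\|\le k^{1/2}$, or that $f$ is supported in $\Lambda_h$ and $\|f\|\le h^{-1/2}$. If $\mathcal B(\phi,\psi)=\la f,\psi\ra_\OM$ for all $\psi$, then
\[
\|\phi\|_k\le Ck^{-1/2},\qquad\|\nabla\phi\|_{\Lambda_{2\ve}}\le C\ve^{1/2}.
\]
\end{lemma}

\begin{proof}
The first bound follows by testing with $\bar\phi$. Let $E(s)=\|\nabla\phi\|^2_{\Lambda_s}$ and $K=\sup_{s\ge n\ve}E(s)/s$, where $n\ge2$ will be fixed below.

Put $l_0=\min\{a_1,a_2\}/10$. Choose a smooth partition of unity $\zeta_1,\dots,\zeta_4$ in $\hat x$ such that $\zeta_j$ vanishes within distance $4l_0$ of the two faces that do not contain the $j$-th edge. Let $l\in\ve\mathbb N$ with $n\ve\le l\le l_0$, and let $\tau_j=l(\pm1,\pm1,0)$ point from the $j$-th edge into $\Omega$. For $x\in\Omega\cap\operatorname{supp}\zeta_j$ we have $x+\tau_j\in\Omega$ and $l\le d(x+\tau_j)\le d(x)+l$. Moreover, $\chi^\ve(x+\tau_j)=\chi^\ve(x)$ unless $d(x)<\ve$.

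Let $\psi=\sum_j\zeta_j(\phi(\cdot+\tau_j)-\phi)$ and $e=D\nabla\phi\cdot\nabla\bar\phi$. Convexity and a change of variables give
\begin{equation}\label{savare}
\begin{aligned}
2\operatorname{Re}\la D\nabla\phi,\nabla\bar\psi\ra_\OM&\le\sum_j\int_\Omega\chi^\ve\zeta_j\big(e(\cdot+\tau_j)-e\big)dx+Cl\|\nabla\phi\|^2\\
&\le-\int_{\Lambda_l}\chi^\ve e\,dx+C\big(E(l+\ve)-E(l)\big)+Cl .
\end{aligned}
\end{equation}
By the equation, the left-hand side equals $2\operatorname{Re}\la f-z\phi,\bar\psi\ra_\OM$. Since $\|\psi\|\le Cl\|\nabla\phi\|\le Clk^{-1/2}$, the term with $z\phi$ is at most $Cl$ in modulus. So is the term with $f$ in the first case. In the second case, write $\psi$ as an integral of $\nabla\phi$ along segments. For given $x$, the set of $s\in[0,1]$ with $x-s\tau_j\in\Lambda_h$ has measure at most $\min\{1,4h/l\}$. Therefore
\[
\|\psi\|^2_{\Lambda_h}\le Cl^2\min\{1,h/l\}E(h+l)\le Cl^2hK,
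\]
and the term with $f$ is at most $ClK^{1/2}$.

By Lemma~\ref{extension}, $E(l-\ve)\le C\int_{\Lambda_l}\chi^\ve e\,dx$. Thus \eqref{savare} gives
\[
E(l-\ve)\le C_1\big(E(l+\ve)-E(l-\ve)\big)+Cl(1+K^{1/2}),
\]
that is, $E(l-\ve)\le\vartheta E(l+\ve)+Cl(1+K^{1/2})$ with $\vartheta=C_1/(1+C_1)<1$ independent of $n$. Given $n\ve\le s\le l_0-2\ve$, choose $l\in[s+\ve,s+2\ve)$. For larger $s$ the quotient $E(s)/s$ is bounded. We obtain
\[
K\le\vartheta(1+3/n)K+C(1+K^{1/2}).
\]
Fixing $n$ with $\vartheta(1+3/n)<1$ gives $K\le C$, and hence $E(2\ve)\le C\ve$.
\end{proof}

\begin{lemma}\label{resolvent}
Let $F\in H^1(\Omega)$ and $g\in H^{1/2}(\Gamma)$. Suppose that $\mathcal B(v^\ve,\psi)=\la F,\psi\ra_\OM+\la g,\psi\ra_\Gamma$ for all $\psi$, and that $zv-\dv(\cD\nabla v)=F$ in $\Omega$ with $\theta\cD\nabla v\cdot\bnu=g$. Put $\mathfrak m=\|v\|_{H^2}+k\|v\|_{H^1}+k^{-1}\|F\|_{H^1}$. Then
\[
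k^{1/2}\|v^\ve-v\|_\OM+[\chi^\ve(v^\ve-v)]+\ve^{1/2}\|\nabla v^\ve-\cF(M\nabla v)\|_\OM\le C\ve k^{-1/2}\mathfrak m .
\]
\end{lemma}

\begin{proof}
The function $F_0=F-zv$ satisfies $\|F_0\|\le C\mathfrak m$ and $\|F_0\|_{H^1}\le k\mathfrak m$. We have
\begin{equation}\label{residual}
\mathcal B(v^\ve-v,\psi)=\la(\chi^\ve-\theta)F_0,\psi\ra+\la(\theta\cD-\chi^\ve D)\nabla v,\nabla\psi\ra .
\end{equation}
Hence $\|v^\ve-v\|_k\le C\mathfrak m/k$, which proves the lemma if $\ve k>1$.

Let $\ve k\le1$. Lemma~\ref{approx}(a)--(c) provides $\varphi^\ve$ such that
\[
\nabla(v+\varphi^\ve)=\cF(M\nabla v)+r,\qquad\chi^\ve D\nabla(v+\varphi^\ve)=\theta\cD\nabla v+J+r .
\]
By \eqref{rem2} and \eqref{embed}, both remainders satisfy $\|r_0\|\le C(\ve/k)^{1/2}\mathfrak m$ and $\|r_1\|\le C\ve\mathfrak m$. Also $k\|\varphi^\ve\|+k^{1/2}[\varphi^\ve]\le C\ve\mathfrak m$. Poincar\'e's inequality in the complete cells and the trace inequality in $\Lambda_\ve$ give
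\[
|\la(\chi^\ve-\theta)F_0,\psi\ra|\le C\ve\|F_0\psi\|_{W^{1,1}}\le C\ve\mathfrak m\|\psi\|_k .
\]
So \eqref{residual} shows that $w=v^\ve-v-\varphi^\ve$ satisfies
\[
|\mathcal B(w,\psi)|\le C\mathfrak m\big(\ve\|\psi\|_k+(\ve/k)^{1/2}\|\nabla\psi\|_{\Lambda_{2\ve}}\big).
\]
The choice $\psi=\bar w$ gives $\|w\|_k\le C(\ve/k)^{1/2}\mathfrak m$, and hence the gradient estimate. The choice $\psi=\phi$ from Lemma~\ref{rellich} gives $|\la w,f\ra_\OM|\le C\ve k^{-1/2}\mathfrak m$ for all $f$ admitted there. The other two estimates follow by duality.
\end{proof}

\begin{lemma}\label{parabolic}
Let $v^\ve$ and $v$ solve \eqref{lin_micro} and \eqref{lin_macro} with the same data $f,g,v_0\in L^2$. Put
\[
\mathfrak d_0=\sup_{t\le T}\|v^\ve-v\|_\OM+\sup_{h>0}h^{-1/2}\|\chi^\ve(v^\ve-v)\|_{(\Lambda_h)_T},\qquad
\mathfrak d_1=\|\nabla v^\ve-\cF(M\nabla v)\|_{(\OM)_T}.
\]
\begin{itemize}
\item[(i)] We have $\|v^\ve-v\|_{\Gamma_T}\le\mathfrak d_0$, and $\mathfrak d_0+\mathfrak d_1\to0$.
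\item[(ii)] If $v_0\in H^1(\Omega)$, then $v$ and its trace belong to $H^{3/8}(0,T;L^2)$. If in addition $g\in H^{3/8}(0,T;L^2(\Gamma))\cap L^2(0,T;H^{1/2}(\Gamma))$, then $v\in L^2(0,T;H^2(\Omega))$.
\item[(iii)] If $v_0\in H^1(\Omega)$ and $f,g\in H^{3/8}(0,T;L^2)\cap L^2(0,T;H^1)$, then $\mathfrak d_0\le C\ve$ and $\mathfrak d_1\le C\ve^{1/2}$.
\end{itemize}
\end{lemma}

\begin{proof}
Extend $f$ and $g$ by zero in time, which preserves $H^{3/8}$, and denote Laplace transforms by a hat. Split $v=v_1+v_2$, and likewise $v^\ve$, according to the data $(f,g,0)$ and $(0,0,v_0)$. The energy estimate and \eqref{H2} give
\[
k^2\|\hat v_1\|+k\|\hat v_1\|_{H^1}\le C\big(\|\hat f\|+k^{1/2}\|\hat g\|_\Gamma\big),\qquad
\|\hat v_1\|_{H^2}\le C\big(\|\hat f\|+k^{1/2}\|\hat g\|_\Gamma+\|\hat g\|_{H^{1/2}(\Gamma)}\big).
\]
The operator $-\dv(\cD\nabla)$ with zero flux is self-adjoint with form domain $H^1(\Omega)$. The spectral theorem and \eqref{H2} give $v_2\in L^2(0,T;H^2)$ and
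\[
k\|\hat v_2\|_{H^1}+\|\hat v_2\|_{H^2}\le Ck^{-1}\|v_0\|_{H^1}.
\]
In particular $[\hat v]\le Ck^{-1}(\|\hat f\|+\|\hat g\|_\Gamma)+Ck^{-2}\|v_0\|_{H^1}$. Part (ii) now follows from Plancherel's theorem on the line $\operatorname{Re}z=1$.

For (iii), apply Lemma~\ref{resolvent} to both parts. The corresponding quantities satisfy $\mathfrak m_2\le Ck^{-1}$ and
\[
\mathfrak m_1\le C\big(\|\hat f\|+k^{-1}\|\hat f\|_{H^1}+k^{1/2}\|\hat g\|_\Gamma+\|\hat g\|_\Gamma^{1/2}\|\hat g\|_{H^1(\Gamma)}^{1/2}\big).
\]
Thus $k^{1/4}\mathfrak m_1$ and $k^{-1/2}\mathfrak m_2$ are square integrable on $\operatorname{Re}z=1$. Plancherel's theorem gives all bounds except the supremum in time. For $v_1^\ve-v_1$ that bound follows from the inversion formula, because $k^{-1}\mathfrak m_1=k^{-5/4}\cdot k^{1/4}\mathfrak m_1$ is integrable. For the second part we have $\|\hat v^\ve_2-\hat v_2\|_\OM\le C\ve/|z|$ in the whole sector. We integrate against $e^{zt}$ over the arc of radius $\max\{1,1/t\}$ and the rays $\arg z=\pm3\pi/4$, and obtain $\|v_2^\ve(t)-v_2(t)\|_\OM\le C\ve$.

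Finally, by the energy estimate and \eqref{embed}, $\mathfrak d_0+\mathfrak d_1$ is bounded by the $L^2$-norms of the data, uniformly in $\ve$. So the convergence in (i) follows from (iii) by density. The trace bound is the limit $h\to0$.
\end{proof}

\section{Convergence to the macroscopic equations: Proof of Theorem~\ref{th_conv}}\label{derivation}

We first set up a comparison that will be used again in Section~\ref{rates}. Let $(\bc,b)$ solve \eqref{macro_chem} with a given continuous $N\ge0$, and let $U$ solve \eqref{macro_mech} with this $b$. Let $\tilde c_i^\ve$ solve \eqref{lin_micro} with the macroscopic data $f_i(\bc,b,N)$, $g_i(\bc,N)$, $c_{0,i}$. Let $\tilde U^\ve$ solve \eqref{ODE} with the macroscopic coefficient $b$. With $U^\ve=\nabla\bu^\ve$, put
\[
\bw_1=\tilde\bc^\ve-\bc,\quad\bw_2=\bc^\ve-\tilde\bc^\ve,\quad\beta=\chi^\ve(b^\ve-b),\quad W_1=\tilde U^\ve-\cF U,\quad W_2=U^\ve-\tilde U^\ve .
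\]
All densities are uniformly bounded, so the nonlinearities are Lipschitz on their range. The energy estimate, the first inequality in \eqref{embed} and Gronwall's inequality give
\begin{gather}
\|\bw_2(t)\|^2_\OM+\int_0^t\|\bw_2\|^2_{H^1(\OM)}ds\le C\int_0^t\big(\|\bw_1\|^2_\OM+\|\bw_1\|_\Gamma^2+\|\beta\|^2+[N^\ve-N]^2\big)ds,\label{stab_c}\\
|\beta(t,x)|\le C\chi^\ve(x)\int_0^t\big(|\bw_1|+|\bw_2|+|N^\ve-N|\big)(s,x)\,ds.\label{stab_b}
\end{gather}
By Lemma~\ref{ode}, $W_1(0)=P^\ve\nabla\bu_0-\cF\nabla\bu_0$ and
\begin{equation}\label{W1}
\begin{aligned}
\partial_tW_1+T^\ve_b\bbE^\ve(b)W_1={}&T^\ve_b(\Sigma-\cF\Sigma)-T^\ve_b\big(\bbE^\ve(b)\cF U-\cF(\bbE(b)U)\big)\\
&+(T^\ve_b\cF-\cF T_b)\big(\Sigma-\bbE(b)U\big).
\end{aligned}
\end{equation}
The field $W_2$ satisfies \eqref{diff} with $(b^\ve,b)$ in place of $(b,\tilde b)$.

\begin{proof}[Proof of Theorem~\ref{th_conv}]
Well-posedness was noted at the end of Section~\ref{existence}. By Theorem~\ref{th_exist}, $\bbE^\ve(b^\ve)U^\ve$ is bounded in $H^1(0,T;L^2(\Omega))$. Hence the functions $N^\ve$ are bounded and equicontinuous, and a subsequence converges uniformly to some $N\ge0$. We use the comparison above with this $N$.

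Lemma~\ref{parabolic}(i), \eqref{stab_c}, \eqref{stab_b} and Gronwall's inequality show that the terms of $\mathfrak e_0$ and $\mathfrak e_1$ involving the densities tend to zero. In particular $\sup_t\|\beta\|\to0$.

By Lemmas~\ref{approx} and~\ref{static}, $W_1(0)\to0$ in $L^2(\Omega)$, and so does the right-hand side of \eqref{W1} for a.e.\ $t$. Its norm is dominated by $C(1+\|\bh(t)\|_\Gamma)$. Thus $W_1\to0$ in $H^1(0,T;L^2(\Omega))$. Since $\beta$ is bounded, $\beta\cF G\to0$ in $L^2(\Omega_T)$ for every $G\in L^2(\Omega_T\times Y)$. This is clear for bounded $G$ and follows in general by density. Hence $\Theta\tilde U^\ve\to0$ in $L^2(\Omega_T)$, and \eqref{diff} gives $W_2\to0$ in $H^1(0,T;L^2(\Omega))$. So $\mathfrak e_1\to0$.

If $w$ has mean zero, then
\begin{equation}\label{necas}
\|w\|\le C\|\nabla w\|_{H^1(\Omega)'} .
\end{equation}
To see this, solve $-\Delta p=w$ with zero flux, write $\|w\|^2=\la\nabla w,\nabla p\ra$ and use \eqref{H2}. Since $\la U\ra=\nabla\bu$, the remark after \eqref{weak} and \eqref{necas} give $\bu^\ve\to\bu$ in $H^1(0,T;L^2(\Omega))$.

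Finally, $\bbE^\ve(b^\ve)U^\ve-\cF(\bbE(b)U)\to0$ in $L^2(\Omega)$ for each $t$. Thus the elastic stress converges weakly to $\la\bbE(b)U\ra$, and $N=\cN_\delta(\la\bbE(b)U\ra)$. So $(U,\bc,b)$ is the unique macroscopic solution, and the whole family converges.
\end{proof}

\section{Error estimates: Proof of Theorem~\ref{th_rate}}\label{rates}

In this section Assumptions~\ref{A1} and~\ref{A2} hold, and $(U,\bc,b)$ is the macroscopic solution. We first establish its regularity. The Fourier transform of the indicator function of a ball in $\Real^3$ is $O((1+|\xi|)^{-2})$. Hence, for $S$ extended by zero to $\Real^2\times\bbT$,
\begin{equation}\label{ball}
\|1_{B_\delta}*S\|_{H^2(\Omega)}\le C\|S\|,\qquad\|1_{B_\delta}*S\|_{H^1(\Omega)}\le C\|S\|_{H^1(\Omega)'} .
\end{equation}

\begin{lemma}\label{reg_chem}
We have $\sup_t\|b(t)\|_{W^{1,q}}<\infty$, and the data $f_i(\bc,b,N)$, $g_i(\bc,N)$ satisfy the hypotheses of Lemma~\ref{parabolic}{\rm(iii)}.
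\end{lemma}

\begin{proof}
The volume $|B_\delta(x)\cap\Omega|$ is Lipschitz in $x$ and bounded below, and $\la\bbE(b)U\ra\in H^1(0,T;L^2(\Omega))$. So $N$ is H\"older continuous in $t$ with exponent $1/2$, uniformly in $x$. By \eqref{ball}, $N(t)$ is bounded in $W^{1,6}(\Omega)$ and its trace is bounded in $H^1(\Gamma)$.

The first part of Lemma~\ref{parabolic}(ii) now shows that $f_i(\bc,b,N)$ and $g_i(\bc,N)$ belong to $H^{3/8}(0,T;L^2)$. Also $g_i(\bc,N)\in L^2(0,T;H^{1/2}(\Gamma))$, so the second part gives $\bc\in L^2(0,T;H^2)\subset L^2(0,T;W^{1,6})$. Gronwall's inequality, applied to difference quotients of the equation for $b$, gives the bound in $W^{1,q}$. Finally, the data belong to $L^2(0,T;H^1)$, being Lipschitz functions of elements of that space.
\end{proof}

The next lemma uses \cite[Theorem 1.1]{GSS}, which we need in the following form. Let $\bbA$ be a periodic H\"older continuous tensor field with the major and minor symmetries, uniformly positive definite on symmetric matrices. Let $O$ be a bounded Lipschitz domain, and let $\bw\in H^1(O)^3$ solve $\dv(\bbA\be(\bw))=0$ with traction in $L^2(\partial O)$. Then the non-tangential maximal function of the strain satisfies
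\begin{equation}\label{gss}
\|\be(\bw)^*\|_{\partial O}\le C\|\bbA\be(\bw)\bnu\|_{\partial O}.
\end{equation}
The constant depends only on the ellipticity constants, the H\"older exponent and norm of $\bbA$, and the Lipschitz character of $O$. For a cube, periodicity is no restriction: rescale it to side $1/2$ and continue $\bbA$ evenly and periodically.

\begin{lemma}\label{reg_edge}
Let $\bbA\in W^{1,q}(\Omega)$ have the major and minor symmetries and be uniformly positive definite on symmetric matrices. If $F\in X$, $\bv\in\cW$ and $\bbA\be(\bv)-F\perp\nabla\cW$, then $\|\nabla\bv\|_X\le C\|F\|_X$. The constant depends on $\bbA$ only through its ellipticity and its $W^{1,q}$-norm.
\end{lemma}

\begin{proof}
After subtracting a constant skew matrix from $F$, the equation holds for all test functions in $H^1(\Omega)^3$. Consider the edge $\hat x=0$; the others are alike. For small $s$ put $\Pi_s=\{x\in\Omega:|\hat x|<s\}$ and $\Phi_\bw(s)=s^{-1}\|\be(\bw)\|^2_{\Pi_s}$.

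Suppose first that $\bw$ solves the homogeneous system in $\Pi_\ell$ with zero traction on $\Gamma$. Let $3s\le\ell$ and $x_3^0\in\bbT$. For a.e.\ $\sigma\in(s,2s)$, the traction of $\bw$ on the boundary of the cube $O_\sigma=(0,\sigma)^2\times(x_3^0-\sigma/2,x_3^0+\sigma/2)$ is in $L^2$. The measure $\rho^{-1}dx$ gives mass at most $Cr^2$ to balls of radius $r$, so it is a Carleson measure. Carleson's inequality and \eqref{gss} give the scale-invariant bound
\[
\int_{O_\sigma}\rho^{-1}|\be(\bw)|^2dx\le C\|\be(\bw)^*\|^2_{\partial O_\sigma}\le C\|\be(\bw)\|^2_{\partial O_\sigma\cap\Omega}.
\]
Averaging over $\sigma$ and integrating over $x_3^0$ we obtain
\[
\int_{\Pi_s}\rho^{-1}|\be(\bw)|^2dx\le C\Phi_\bw(3s).
\]
This has two consequences: $\sum_{j\ge1}\Phi_\bw(3^{-j}\ell)\le C\Phi_\bw(\ell)$, and $\Phi_\bw(3^{-n}\ell)\le C\Phi_\bw(3^{-j}\ell)$ for $j\le n$. Together they give $\Phi_\bw(3^{-n}\ell)\le Cn^{-1}\Phi_\bw(\ell)$.

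Now write $\bv=\bw+\bw'$ in $\Pi_\ell$, where $\bw'$ vanishes on $\{|\hat x|=\ell\}$ and solves the variational equation of $\bv$ for test functions vanishing there. Korn's inequality for such functions holds uniformly in $\ell$, as one sees by cutting $\Pi_\ell$ into pieces of length comparable to $\ell$ and rescaling. Thus $\|\be(\bw')\|_{\Pi_\ell}\le C\|F\|_{\Pi_\ell}$. For a fixed large $n$ it follows that
\[
\Phi_\bv(3^{-n}\ell)\le\tfrac12\Phi_\bv(\ell)+C\ell^{-1}\|F\|^2_{\Pi_\ell}.
\]
We sum over $\ell=3^{-nj}\ell_0$, $j\ge0$, with $\ell_0$ fixed, and use the energy estimate. This yields $\|\rho^{-1/2}\be(\bv)\|\le C\|\rho^{-1/2}F\|$.

Cover $\Omega$ by balls $B$ whose radius $s$ is a small multiple of their distance to the edges, such that the balls $2B$ have bounded overlap. The $H^2$-estimate in the interior and at a flat traction boundary, applied after subtracting a rigid motion, reads
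\[
\|\nabla^2\bv\|_{B\cap\Omega}\le C\big(s^{-1}\|\be(\bv)\|_{2B\cap\Omega}+s^{-1}\|F\|_{2B\cap\Omega}+\|\nabla F\|_{2B\cap\Omega}\big).
\]
For smooth $\bbA$ this is the usual difference quotient estimate. The term $|\nabla\bbA||\nabla\bv|$ is absorbed by interpolation, because $2q/(q-2)<6$. So the constant depends only on the ellipticity and the $W^{1,q}$-norm, and the general case follows by approximation. Squaring, multiplying by $s$ and summing gives $\|\rho^{1/2}\nabla^2\bv\|\le C\|F\|_X$. We conclude with \eqref{hardy}.
\end{proof}

Let $\cY\subset L^4(Y)$ be the Hilbert space of periodic matrix fields that are in $H^1$ on each of the two phases, and let $\cX=X(\cY)$.

\begin{lemma}\label{reg_op}
The operators $\bbE(b(t))$, $\bbV(b(t))$, $Q$ and $T_{b(t)}$ are bounded on $\cX$, uniformly in $t$.
\end{lemma}

\begin{proof}
If $A(\xi)$ is a $C^1$ family of bounded operators between Hilbert spaces, then $G\mapsto A(b)G$ is bounded between the corresponding spaces $X$. Indeed, $\|\rho^{1/2}|\nabla b|\,|G|\|\le\|\nabla b\|_{L^3}\|\rho^{1/2}G\|_{L^6}$, and \eqref{embed} applies. This settles $\bbE(b)$ and $\bbV(b)$. The operator $Q$ acts only in $y$, and it is bounded on $\cY$ by $H^2$-regularity of the Dirichlet problem in $Y_F$.

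For $G\in L^2(Y)$ define $L(\xi)G=\nabla_y\varphi$, with $\varphi\in\cK$, by $\bbV(\xi)\nabla_y\varphi-G\perp\nabla_y\cK$. As in \eqref{flux}, the field $G-\bbV(\xi)\nabla_y\varphi-\bbE_FQG$ is divergence free. If $G\in\cY$, then $\varphi$ therefore solves a periodic traction problem in $Y_M$ with body force in $L^2$ and traction in $H^{1/2}(\partial Y_F)$. Hence $\varphi\in H^2(Y_M)$, and the Dirichlet problem gives $\varphi\in H^2(Y_F)$. So $L(\xi)$ is bounded on $\cY$. It is $C^1$ in $\xi$ because $L(\xi)-L(\xi')=L(\xi)(\bbV(\xi')-\bbV(\xi))L(\xi')$.

By the definition of $T_b$ we have $T_bG=\nabla\bv+L(b)(G-\bbV(b)\nabla\bv)$, where $\bv\in\cW$ satisfies
\[
\bbV_{\rm hom}(b)\be(\bv)-\la G-\bbV(b)L(b)G\ra\perp\nabla\cW,\qquad\bbV_{\rm hom}=\la\bbV(I-L\bbV)\ra .
\]
The tensor $\bbV_{\rm hom}(b)$ has the major and minor symmetries. It is positive definite by the cell inequality used for \eqref{coercive}, and it is bounded in $W^{1,q}$ by Lemma~\ref{reg_chem}. Lemma~\ref{reg_edge} gives $\|\nabla\bv\|_X\le C\|G\|_\cX$.
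\end{proof}

We now introduce two $\ve$-dependent norms on matrix fields in $L^2(\Omega)$:
\[
\|F\|_+=\inf_{G\in\cX}\big(\|G\|_\cX+\ve^{-1/2}\|F-\cF G\|\big),\qquad\|F\|_-=\sup_{\|F'\|_+\le1}\la F,F'\ra .
\]
The first is bounded on regular two-scale fields perturbed by an error of boundary layer size. A bound $O(\ve)$ in the second contains both rates of Theorem~\ref{th_rate}.

\begin{lemma}\label{norms}
\begin{itemize}
\item[(i)] We have $\ve\|F\|_++\ve^{1/2}\|F\|+\|F\|_{H^1(\Omega)'}\le C\|F\|_-$.
\item[(ii)] A remainder satisfying \eqref{rem1} has $\|r\|_-\le C\ve\|G\|_X$.
\item[(iii)] For bounded $\alpha$ we have $\int_\Omega|\alpha||F|^2dx\le C([\alpha]+\ve\|\alpha\|_{L^\infty})\|F\|_+^2$.
\item[(iv)] Let $(A^\ve,A)$ be $(\bbE^\ve(b),\bbE(b))$, $(Q^\ve,Q)$ or $(T^\ve_b,T_b)$, with $b=b(t)$. Then, uniformly in $t$,
\[
\|A^\ve F\|_-\le C\|F\|_-,\qquad\|A^\ve\cF G-\cF AG\|_-\le C\ve\|G\|_\cX .
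\]
\end{itemize}
\end{lemma}

\begin{proof}
The choice $G=0$ gives $\|F\|_+\le\ve^{-1/2}\|F\|$, and hence $\ve^{1/2}\|F\|\le\|F\|_-$. A remainder satisfying \eqref{rem1} has $\|r\|\le C\ve^{1/2}\|G\|_X$. So Lemma~\ref{approx}(a) gives $\|F'\|_+\le C\|F'\|_{H^1}$, and (i) follows. By \eqref{fold2} and \eqref{embed},
\begin{equation}\label{plus}
\ve^{-1/2}\|F\|_{\Lambda_{2\ve}}+\|\rho^{-1/2}F\|_{\Omega\setminus\Lambda_\ve}\le C\|F\|_+,
\end{equation}
which implies (ii).

For (iii) it suffices to treat $F=\cF G$, with $\|G\|_\cX$ on the right. The set $\{\rho<2\ve\}$ is covered by \eqref{plus}. For $s=2^j\ve$, $j\ge1$, let $A_s=\{s\le\rho<2s\}$ and $A_s'=\{s/4\le\rho<8s\}$. Put $\tilde g(x)=\|G(x)\|_\cY$. We use \eqref{fold} with $r=4$, a cut-off function supported in $A'_s$, and the inequality $\|w\|_{L^4}\le C\|w\|^{1/4}\|w\|_{H^1}^{3/4}$. This gives
\[
\|\cF G\|^2_{L^4(A_s)}\le C\|\tilde g\|_{A_s'}^{1/2}\big(\|\nabla\tilde g\|_{A_s'}+s^{-1}\|\tilde g\|_{A'_s}\big)^{3/2}
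\le Cs^{-1/2}\int_{A'_s}\big(\rho^{-1}\tilde g^2+\rho|\nabla\tilde g|^2\big)dx .
\]
Since $A_s\subset\Lambda_{2s}$, we have $\|\alpha\|_{A_s}\le Cs^{1/2}[\alpha]$. The Cauchy--Schwarz inequality and summation over $j$ prove (iii).

For (iv), Lemmas~\ref{approx}, \ref{static} and~\ref{reg_op} first give $\|A^\ve\cF G-\cF AG\|\le C\ve^{1/2}\|G\|_\cX$. The decomposition
\[
A^\ve F=\cF AG+(A^\ve\cF G-\cF AG)+A^\ve(F-\cF G)
\]
then shows that $\|A^\ve F\|_+\le C\|F\|_+$. As $A^\ve$ is self-adjoint, it is also bounded in $\|\cdot\|_-$. We now return to Lemmas~\ref{approx}(e) and~\ref{static}, by which $A^\ve\cF G-\cF AG=r+Q^\ve r'+T^\ve_br''$. By (ii) and the bounds just proved, each term is at most $C\ve\|G\|_\cX$ in $\|\cdot\|_-$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_rate}]
We use the notation of Section~\ref{derivation}, and put
\[
m(t)=1+\|\bh(t)\|_{H^{1/2}(\Gamma)},\qquad\mu(t)=\ve+\sup_{s\le t}[\beta(s)] .
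\]
Then $m\in L^2(0,T)$, and $\mu$ is bounded because $\beta$ is. We shall show that $\mu\le C\ve$.

\emph{Step 1: mechanics with the macroscopic coefficient.} By \eqref{H2}, $\|\Sigma(t)\|_{H^1}\le Cm(t)$. By Lemma~\ref{reg_op}, the Picard iteration for the two-scale version of \eqref{ODE} converges in $\cX$. Thus $\|U\|_\cX\le C$ and $\|\partial_tU\|_\cX\le Cm$. Lemmas~\ref{approx}, \ref{static} and~\ref{norms} show that $\|W_1(0)\|_-\le C\ve$, and that the right-hand side of \eqref{W1} is at most $C\ve m$ in $\|\cdot\|_-$. Gronwall's inequality gives
\begin{equation}\label{estW1}
\|W_1\|_-\le C\ve,\qquad\|\partial_tW_1\|_-\le C\ve m .
\end{equation}
By Lemma~\ref{norms}(i), it follows that $\|\tilde U^\ve\|_+\le C$ and $\|\partial_t\tilde U^\ve\|_+\le Cm$.

\emph{Step 2: change of the coefficient.} Lemma~\ref{norms}(iii) gives
\begin{equation}\label{weighted}
\int_\Omega|\beta||\tilde U^\ve|^2dx\le C\mu,\qquad\int_\Omega|\beta||\partial_t\tilde U^\ve|^2dx\le C\mu m^2 .
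\end{equation}
Since $\beta$ is bounded, $\|\Theta\tilde U^\ve\|\le C\mu^{1/2}m$. The first identity in \eqref{diff} then yields $\|W_2\|\le C\mu^{1/2}$ and $\|\partial_tW_2\|\le C\mu^{1/2}m$. Hence \eqref{weighted} also holds for $U^\ve=\tilde U^\ve+W_2$. If $\|F'\|_+\le1$, then
\[
\int_\Omega|\beta||U^\ve||F'|\,dx\le\Big(\int_\Omega|\beta||U^\ve|^2dx\Big)^{1/2}\Big(\int_\Omega|\beta||F'|^2dx\Big)^{1/2}\le C\mu,
\]
and similarly for $\partial_tU^\ve$. Therefore
\[
\|(\bbE^\ve(b^\ve)-\bbE^\ve(b))U^\ve\|_-\le C\mu,\qquad\|\Theta U^\ve\|_-\le C\mu m .
\]
The second identity in \eqref{diff} reads $\partial_tW_2=-T^\ve_b(\bbE^\ve(b)W_2+\Theta U^\ve)$. Its operators involve only the regular coefficient $b$, so Lemma~\ref{norms}(iv) applies. We obtain
\begin{equation}\label{estW2}
\|W_2\|_-\le C\mu,\qquad\|\partial_tW_2\|_-\le C\mu m .
\end{equation}

\emph{Step 3: the coupling.} The preceding estimates and Lemma~\ref{norms}(iv) give
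\[
\|\bbE^\ve(b^\ve)U^\ve-\cF(\bbE(b)U)\|_-\le C\mu .
\]
By Lemma~\ref{norms}(i) and \eqref{weak}, the difference $S=\bbE^\ve(b^\ve)U^\ve-\la\bbE(b)U\ra$ satisfies $\|S\|_{H^1(\Omega)'}\le C\mu$. Since $|N^\ve-N|\le C|1_{B_\delta}*S|$, estimates \eqref{ball} and \eqref{embed} give
\begin{equation}\label{estN}
[N^\ve(t)-N(t)]\le C\mu(t).
\end{equation}
By Lemma~\ref{reg_chem}, Lemma~\ref{parabolic}(iii) applies to $\bw_1$. So \eqref{stab_c} becomes
\begin{equation}\label{estw2}
\|\bw_2(t)\|^2_\OM+\int_0^t\|\bw_2\|^2_{H^1(\OM)}ds\le C\ve^2+C\int_0^t\mu^2ds .
\end{equation}
We square \eqref{stab_b}, integrate over $\Lambda_h$, divide by $h$ and take the supremum over $h$. Lemma~\ref{parabolic}(iii), \eqref{embed}, \eqref{estN} and \eqref{estw2} give
\[
\mu(t)^2\le C\ve^2+C\int_0^t\mu^2ds .
\]
Hence $\mu\le C\ve$.

The bounds for $b^\ve$, $N^\ve$, $\bc^\ve$ and $\nabla\bc^\ve$ now follow from \eqref{estN}, \eqref{estw2} and Lemma~\ref{parabolic}(iii). By \eqref{estW1} and \eqref{estW2}, the field $\nabla\bu^\ve-\cF U$ and its time derivative are at most $C\ve m$ in $\|\cdot\|_-$. By Lemma~\ref{norms}(i), they are at most $C\ve^{1/2}m$ in $L^2(\Omega)$ and at most $C\ve m$ in $H^1(\Omega)'$. The first bound completes the estimate of $\mathfrak e_1$. The second, together with \eqref{weak} and \eqref{necas}, completes that of $\mathfrak e_0$.
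\end{proof}

\section{Optimality: Proof of Theorem~\ref{th_opt}}\label{optimal}

Let $\bb_1,\bb_2,\bb_3$ be the canonical basis, and let $\mathbb I$ be the identity on symmetric matrices. For (i) and (ii) let $Y_F$ be a disc centred in $Y$, and let $\bbE_M=\bbE_F=\bbV_M=2\mathbb I$. Let $f_i$, $g_i$, $R$, $\bc_0$, $b_0$ and $\bh$ vanish, and let $\bu_0=v_0(\hat x)\bb_3$, where $v_0\in H^1$ has mean zero.

By uniqueness, $\bu^\ve=v^\ve(t,\hat x)\bb_3$ and $\bu=v(t,\hat x)\bb_3$, where $\nabla v^\ve+\chi^\ve\partial_t\nabla v^\ve$ is orthogonal to all gradients. We use the notation of Section~\ref{existence} for this scalar problem, so that $U^\ve$ and $U$ are now vector fields. Then $P^\ve$ is the orthogonal projection onto $\cG^\ve$, and $\nabla v^\ve(t)=e^{-tT^\ve}P^\ve\nabla v_0$. The operator $e^{-tT^\ve}P^\ve$ is self-adjoint.

\begin{proof}[Proof of {\rm(i)}]
Take $v_0=x_1-a_1/2$. Then $U=U(t,y)$ is independent of $x$ and smooth in $t$, and $\cF U=U(t,\hat x/\ve)$. Let $H=y_1+\omega(y)$, with $\omega\in H^1_{\rm per}(Y)$ of mean zero, be harmonic in both phases and have zero normal derivative on the circle from the side of $Y_M$. By symmetry, $\la\chi\nabla_yH\ra=\kappa^{-1}\bb_1$ for some $\kappa>0$, and $H=0$ on $\{y_1=0\}$. Consequently $\partial_tU(0)=-\kappa\nabla_yH$.

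The field $G=U-\la U\ra$ does not vanish identically, because $\partial_tG(0)=-\kappa\nabla_y\omega\ne0$. Choose a smooth vector field $\Xi(t,x,y)$, periodic in $y$ and vanishing near $\Gamma$, with $\la G,\Xi\ra_{\Omega_T\times Y}=1$. By Theorem~\ref{th_conv},
\[
\int_{\Omega_T}\nabla(v^\ve-v)\cdot\Xi(t,x,\hat x/\ve)\,dx\,dt\to1 .
\]
Integration by parts bounds this integral by $C\ve^{-1}\|v^\ve-v\|_{\Omega_T}$. Hence $\mathfrak e_0\ge c\ve$.

The two-scale stress $\sigma=U+\chi\partial_tU$ is divergence free, and $\sigma(0)=\bb_1-\kappa\chi\nabla_yH$. Its first component does not vanish identically on $\{y_1=0\}$. Otherwise $H$ and $y_1/\kappa$ would have the same Cauchy data there, so they would agree in $Y_M$, contrary to the condition on the circle. Hence there are $t_0>0$ and a smooth function $\psi$ on $\{y_1\ge0\}$, periodic in $y_2$ and vanishing for $y_1\ge1$, with $\int_Y\sigma(t)\cdot\nabla_y\psi\,dy\ge1$ for $t\le t_0$.

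Put $\psi^\ve=\ve\psi(\hat x/\ve)$ and $W=\nabla v^\ve-\cF U$. The support of $\psi^\ve$ meets about $a_2/\ve$ columns, at most one of which is incomplete. For $t\le t_0$ the equation for $v^\ve$ gives
\[
c\ve\le\la\cF U+\chi^\ve\partial_t\cF U,\nabla\psi^\ve\ra=-\la W+\chi^\ve\partial_tW,\nabla\psi^\ve\ra\le C\ve^{1/2}\big(\|W\|+\|\partial_tW\|\big).
\]
Hence $\mathfrak e_1\ge c\ve^{1/2}$.
\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
Let $\mathcal A_\ve v_0=v^\ve-v\in L^2(\Omega_T)$. If the assertion failed for every $v_0$, the uniform boundedness principle would give $\|\mathcal A_\ve\|\to0$ along $\ve=1/n$.

With $G$ from (i), choose $t_1\le T$ such that $G_1=\int_0^{t_1}G\,dt\ne0$. This is a periodic gradient. By Lemma~\ref{approx}(b) there are functions $v_0^\ve(\hat x)$ with mean zero such that $\|\nabla v^\ve_0-\cF G_1\|\to0$. They tend to zero weakly in $H^1$. Let $\tilde v^\ve$ and $\tilde v_\ve$ be the microscopic and macroscopic solutions with this initial value. Self-adjointness and Theorem~\ref{th_conv}, applied to the example in (i), give
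\[
\int_0^{t_1}\la\nabla\tilde v^\ve,\bb_1\ra dt=\int_0^{t_1}\la\nabla v_0^\ve,e^{-tT^\ve}P^\ve\bb_1\ra dt\to|\Omega|\,\|G_1\|^2_Y>0 .
\]
The same integral for $\tilde v_\ve$ is a fixed continuous linear functional of $v_0^\ve$, so it tends to zero. On the other hand, by the divergence theorem and \eqref{embed}, the difference of the two integrals is at most $C\|\tilde v^\ve-\tilde v_\ve\|_{\Gamma_T}\le C\|\mathcal A_\ve\|^{1/2}$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of {\rm(iii)}]
Let $\bbE_F=\mathbb I$, $\bbV_M(\xi)=(1+\xi^2)\mathbb I$ and $\bbE_M=\bbE_F+\bbV_M$. Take $f_i=g_i=0$, $R=N$, a constant $b_0$, and
\[
\bu_0=(x_1-a_1/2)\bb_1,\qquad\bh=e^{-t}\nu_1\bb_1 .
\]
For every bounded $b^\ve$ the solution of \eqref{mech} is $e^{-t}\bu_0$, since its stress equals $e^{-t}\bb_1\otimes\bb_1$ in both phases. The matrix occupies at least a fixed fraction $c_*>0$ of each set $B_\delta(x)\cap\Omega$. So $\underline b(t)=\operatorname{ess\,inf}b^\ve(t)$ satisfies
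\[
\underline b(t)\ge b_0+c_*e^{-T}\int_0^t\underline b(s)^2ds .
\]
If $b_0>e^T/(c_*T)$, no bounded function on $(0,T)$ has this property.
\end{proof}

\end{document}
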